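\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}

\title{Failure of the Steinhaus property for diffeomorphism groups\\ of intermediate regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

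\begin{abstract}
Let $M$ be a compact manifold and let $r>1$ be a real number that is not an integer. We prove that $\Diff^r_0(M)$ is not Steinhaus in any separable group topology, and that no separable metrizable group topology on it has the automatic continuity property. For these $r$, this gives a negative answer to a question of K.~Mann. The same holds in regularity $C^{m,\omega}$ for every $m\geq 2$ and every non-Lipschitz concave modulus of continuity $\omega$. The question for integer $r$ and for $r=\infty$ is not settled here.
\end{abstract}

\section{Introduction}

\begin{definition}[\cite{RS}]
A subset $W$ of a group $G$ is \emph{countably syndetic} if $G$ is a union of countably many left translates of $W$. A topological group is \emph{Steinhaus} if there is an integer $k$ such that $W^k$ is a neighborhood of the identity for every symmetric, countably syndetic set $W$.
\end{definition}

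Rosendal and Solecki introduced this condition as a route to \emph{automatic continuity}, the property that all homomorphisms to separable groups are continuous. It remains the main tool for proving that property (see \cite{RSu}). Homeomorphism groups were shown to be Steinhaus for the line and circle in \cite{RS}, for compact surfaces by Rosendal \cite{Ros}, and for all compact manifolds by Mann \cite{Mann}. Mann then asked whether $\Diff^r_0(M)$ has automatic continuity, and whether it is Steinhaus. The earlier results closest to this question are of two kinds.
\begin{itemize}
\item Continuity is known for special targets. Hurtado \cite{Hurtado} treats homomorphisms between groups of smooth diffeomorphisms, and Chen and Mann \cite{CM} treat actions on $1$-manifolds.
\item For non-integer $r$, the topology is itself an issue. The H\"older norm does not make composition continuous (see Nenning and Rainer \cite{NR}), and Cohen and Kallman \cite{CK} showed that the group of $C^{1+\alpha}$ diffeomorphisms of the interval has no Polish group topology.
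\end{itemize}

For non-integer $r$ there are nonetheless many separable group topologies on $\Diff^r_0(M)$. They include the $C^s$ topologies for $s<r$, and the finest group topology that agrees with the $C^1$ topology on H\"older bounded sets. We will treat all of them at once.

\begin{definition}\label{regularity def}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$. A map is $C^{m,\omega}$ if it is $C^m$ and its derivatives of order $m$ have modulus of continuity $O(\omega)$. Call $(m,\omega)$ an \emph{intermediate regularity} if
\begin{enumerate}[i)]
\item $m\geq2$ and $\omega$ is any modulus, or
\item $m=1$ and $\omega(t)=t^\alpha$ with $0<\alpha<1$.
\end{enumerate}
We write $\Diff_0^{m,\omega}(M)$ for the group of $C^{m,\omega}$ elements of $\Diff^m_0(M)$. When $\omega(t)=t^\alpha$, this is $\Diff^r_0(M)$ with $r=m+\alpha$.
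\end{definition}

\begin{theorem}\label{main thm}
Let $M$ be a compact smooth manifold of positive dimension, possibly with boundary, and let $(m,\omega)$ be an intermediate regularity. Then $\Diff^{m,\omega}_0(M)$ is not Steinhaus in any separable group topology, nor in any group topology for which smooth flows are continuous one-parameter subgroups.

In particular, this applies to $\Diff^r_0(M)$ for every non-integer $r>1$.
\end{theorem}

The obstruction is algebraic. For each $k$ we construct one countably syndetic set $W$, without reference to the topology in question, and an explicit word whose values avoid $W^k$.

This is a partial answer to Mann's question. It does not decide the case of the Polish groups $\Diff^r_0(M)$, with $r$ an integer or $\infty$. Section \ref{integer sec} explains where the argument stops.

\subsection{Main applications}

The following consequences are proved in Section \ref{applications sec}. In both, $M$ and $(m,\omega)$ are as in Theorem \ref{main thm}.

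\medskip
\noindent\textit{I. Automatic continuity.} No choice of separable metric gives these groups automatic continuity.

\begin{theorem}\label{ac thm}
For every separable metrizable group topology on $\Diff^{m,\omega}_0(M)$, there is a discontinuous homomorphism from $\Diff^{m,\omega}_0(M)$ to a Polish group.
\end{theorem}

\noindent\textit{II. Large sets that do not come from homomorphisms.} Countably syndetic sets usually arise as preimages of identity neighborhoods in separable groups. Ours do not contain such a preimage, even after being raised to a prescribed power.

\begin{theorem}\label{large thm}
For every $k$ there is a symmetric, countably syndetic set $W\subset\Diff_0^{m,\omega}(M)$ with the following property. If $\phi$ is any homomorphism from $\Diff_0^{m,\omega}(M)$ to a separable group $H$, and $O$ is any neighborhood of the identity in $H$, then $\phi^{-1}(O)\not\subset W^k$.
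\end{theorem}

\section{The structure of $\Diff^{m,\omega}(M)$ at small scales}\label{structure sec}

This section collects the analytic tools. The first measures the roughness of a function at a given scale. The second supplies a pattern of oscillations that is uncorrelated with all of its displaced copies.

\begin{notation}\label{main notation}
Let $n=\dim M$ and $G=\Diff_0^{m,\omega}(M)$. Let $V=C^{m-1,\omega}(M)$, with norm $\|\cdot\|$ defined by a finite atlas. If $m\geq 2$, put $\alpha=1$; if $m=1$, let $\alpha$ be as in Definition \ref{regularity def}.

Identify an open subset of the interior of $M$ with $\R^n$, and let $B_s$ be its closed ball of radius $s$ about $0$. Fix a Riemannian metric on $M$ that is Euclidean on $B_5$. Let $a_t$ be the flow of a smooth vector field that is compactly supported in $\R^n$ and equals $\partial_1$ on $B_5$.

Put $\K=\{A\in\GL(n,\R):\|A\|,\|A^{-1}\|\leq2\}$. Call $b\in G$ \emph{tame} if $b(B_1)\subset B_2$ and $Db(x)\in\K$ for all $x\in B_1$.
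\end{notation}

For $g\in G$, let $J(g)=\log\Jac(g)\in V$. The chain rule gives
\begin{equation}\label{cocycle}
J(gg')=J(g)\circ g'+J(g'),\qquad J(g^{-1})=-J(g)\circ g^{-1}.
\end{equation}

\bigskip
\noindent\textbf{Measuring roughness.} Choose scales $1/2\geq h_1>h_2>\dots$ so that
\begin{equation}\label{lacunary}
\omega(h_{l+1})\leq2^{-l}\omega(h_l),\qquad \frac{\omega(h_l)}{h_l}\leq2^{-l}\,\frac{\omega(h_{l+1})}{h_{l+1}}.
\end{equation}
Concavity gives $h_{l+1}\leq h_l/2$. Set $\sigma_l=h_l^{m-1}\omega(h_l)$, and note that $h_l^m=o(\sigma_l)$.

Fix a nonzero $\chi\in C^\infty_c(\R^n)$ supported in $B_1$, and let $\psi=\partial_1^m\chi$. Then $\psi$ is orthogonal to all polynomials of degree less than $m$. For $w\in V$, define the wavelet coefficients
$$R_lw(x,A)=\frac1{\sigma_l}\int\psi(u)\,w(x+h_lAu)\,du,\qquad x\in B_2,\ A\in\K.$$

\begin{lemma}\label{R lemma}
The following hold, where $o(1)$ is uniform in $x$ and $A$ as $l\to\infty$.
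\begin{enumerate}[i)]
\item $|R_lw(x,A)|\leq C\|w\|$ and $|R_lw(x,A)-R_lw(x,A')|\leq C\|w\|\,\|A-A'\|^\alpha$.
\item If $w$ is $C^m$, then $|R_lw|\leq C\|w\|_{C^m}h_l^m/\sigma_l=o(1)$.
\item If $b$ is tame and $x\in B_1$, then $R_l(w\circ b)(x,I)=R_lw(bx,Db(x))+o(1)$.
\item If $v\in V$ and $|v|\leq1/2$, then $R_l(\log(1+v))(x,A)=R_lv(x,A)/(1+v(x))+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=P+\rho$, where $P$ is the Taylor polynomial of degree $m-1$ at a point $z\in B_2$. For $y,y'$ within distance $O(h_l)$ of $z$, we have
\begin{equation}\label{taylor}
|\rho(y)|\leq C\|w\|\sigma_l,\qquad |\rho(y)-\rho(y')|\leq C\|w\|\sigma_l\left(\frac{|y-y'|}{h_l}\right)^{\alpha}.
\end{equation}
For $m=1$ the second estimate is the H\"older condition. For $m\geq2$ it follows from the bound $|\nabla\rho|\leq C\|w\|h_l^{m-2}\omega(h_l)$.

Take $z=x$. The polynomial $P$ contributes nothing to $R_lw(x,A)$, so i) follows. If $w$ is $C^m$, then $|\rho|\leq C\|w\|_{C^m}h_l^m$, which gives ii).

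For iii), take $z=bx$. The function $P\circ b$ is $C^m$ near $x$ with uniform bounds, so it contributes $o(1)$. Also $b(x+h_lu)=bx+h_lDb(x)u+o(h_l)$. By \eqref{taylor}, dropping the last term changes the value of $\rho$ by $o(\sigma_l)$.

For iv), write $v=P+\rho$ at $z=x$. Within distance $O(h_l)$ of $x$,
$$\log(1+v)=\log(1+P)+\frac{\rho}{1+v(x)}+o(\sigma_l),$$
and $\log(1+P)$ is $C^m$ with uniform bounds.
\end{proof}

\bigskip
\noindent\textbf{An uncorrelated pattern.} Given signs $\epsilon_{l,j}=\pm1$ and $\Psi\in C_c^\infty(\R^n)$, put
$$E_l[\Psi](x)=\sum_{j\in\Z^n,\ h_lj\in B_3}\epsilon_{l,j}\,\Psi(x/h_l-j),$$
extended by zero to $M$. For fixed $\Psi$ these functions are uniformly bounded and $O(1/h_l)$-Lipschitz.

\begin{proposition}\label{signs prop}
The signs can be chosen so that, for all $\Psi,\Psi'\in C_c^\infty(\R^n)$ and all $\gamma\in G$,
$$E_l[\Psi]\cdot(E_l[\Psi']\circ\gamma)\longrightarrow\langle\Psi,\Psi'\rangle_{L^2}\,\one_{B_3\cap\Fix(\gamma)}$$
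in the weak-$*$ topology of $L^\infty(M)$.
\end{proposition}

One choice of signs must serve for uncountably many $\gamma$. This is possible because, at scale $h_l$, there are far fewer diffeomorphisms than patterns. Entropy comparisons of this kind go back to the work of Vitushkin and Kolmogorov on superpositions. We use two classical estimates.
\begin{itemize}
\item (Kolmogorov--Tikhomirov \cite{KT}.) For $0<\rho\leq1$, the unit ball of $C^1(M,\R^d)$ can be covered by $\exp(C\rho^{-n})$ balls of radius $\rho$ in the uniform norm.
\item (McDiarmid \cite{McD}.) Let $X$ be a function of independent random variables that changes by at most $c_i$ when the $i$th variable is changed. Then $|X-\mathbb EX|>s$ has probability at most $2\exp(-2s^2/\sum c_i^2)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{signs prop}]
Choose the signs independently and uniformly at random. By Arzel\`a--Ascoli, $G$ is a countable union of sets that are relatively compact in $\Diff^1(M)$. Fix one such set $\mathcal C$. Fix also $\Psi$, $\Psi'$ and $u\in C(M)$, and let
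$$X_l(\gamma)=\int_Mu\cdot E_l[\Psi]\cdot(E_l[\Psi']\circ\gamma).$$
There are $O(h_l^{-n})$ signs. The elements of $\mathcal C$ are uniformly bi-Lipschitz, so changing one sign changes $X_l(\gamma)$ by $O(h_l^n)$. Hence, for some $c>0$ and all $\gamma\in\mathcal C$,
\begin{equation}\label{concentration}
\mathbb P\big(|X_l(\gamma)-\mathbb EX_l(\gamma)|>s\big)\leq2\exp(-cs^2h_l^{-n}).
\end{equation}

Embed $M$ in some $\R^d$ and fix $\delta>0$. For every $\theta>0$, finitely many $C^1$ balls of radius $\theta$ cover $\mathcal C$. For large $l$, each of them is covered by $\exp(C(\theta/\delta h_l)^n)$ uniform balls of radius $\delta h_l/2$. Since $\theta$ is arbitrary, $\mathcal C$ contains a $\delta h_l$-dense subset of cardinality $\exp(o(h_l^{-n}))$.

Moving $\gamma$ by $\delta h_l$ in the uniform norm changes $X_l(\gamma)$ and its expectation by $O(\delta)$. So \eqref{concentration}, a union bound and the Borel--Cantelli lemma show that, almost surely,
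$$\sup_{\gamma\in\mathcal C}|X_l(\gamma)-\mathbb EX_l(\gamma)|\longrightarrow0.$$

The expectation of $E_l[\Psi](x)E_l[\Psi'](\gamma x)$ is
$$\sum_{h_lj\in B_3}\Psi(x/h_l-j)\,\Psi'(\gamma x/h_l-j),$$
understood as zero if $x$ or $\gamma x$ is outside the chart. This is uniformly bounded, and it vanishes for large $l$ unless $x\in B_3\cap\Fix(\gamma)$. At a fixed point in the interior of $B_3$ it eventually equals $\Theta(x/h_l)$, where $\Theta=\sum_{j\in\Z^n}(\Psi\Psi')(\cdot-j)$ is periodic with mean $\langle\Psi,\Psi'\rangle$. Rescalings of a bounded periodic function converge weak-$*$ to its mean, so
$$\mathbb EX_l(\gamma)\longrightarrow\langle\Psi,\Psi'\rangle\int_{B_3\cap\Fix(\gamma)}u.$$
Finally, it suffices to consider countably many $u$, $\Psi$ and $\Psi'$, by uniform approximation with supports in fixed compact sets. So almost every choice of signs works.
\end{proof}

From now on the signs are fixed as in Proposition \ref{signs prop}.

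\section{Proof of Theorem \ref{main thm}}\label{proof sec}

Theorem \ref{main thm} follows from a statement that involves no topology on $G$.

\begin{theorem}\label{word thm}
For every $k\geq1$ there are a symmetric, countably syndetic set $W\subset G$, an element $f\in G$ and a number $t_0>0$ such that
$$(f\,a_t\,f^{-1}a_t)^{k+1}\notin W^k\qquad\text{for all }0<t<t_0.$$
\end{theorem}

To make the deduction, call a group topology on $G$ (not necessarily Hausdorff) \emph{admissible} if every neighborhood of the identity contains $a_t$ for arbitrarily small $t>0$.

\begin{lemma}\label{admissible lemma}
A group topology on $G$ is admissible if it makes $t\mapsto a_t$ continuous, or if it is pulled back by a homomorphism $\phi$ to a separable group $H$. In particular, separable group topologies are admissible.
\end{lemma}

\begin{proof}
The first case is clear. In the second, let $O$ be a neighborhood of the identity in $H$, and choose another, $O_1$, with $O_1^{-1}O_1\subset O$. Countably many left translates of $O_1$ cover $H$. So for any $\delta>0$ there are $0<s<s'<\delta$ with $\phi(a_s)$ and $\phi(a_{s'})$ in the same translate. Then $\phi(a_{s'-s})\in O$.
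\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}, given Theorem \ref{word thm}]
The map $g\mapsto(fgf^{-1}g)^{k+1}$ fixes the identity and is continuous in every group topology. If $W^k$ were a neighborhood of the identity in an admissible topology, it would therefore contain $(fa_tf^{-1}a_t)^{k+1}$ for some $0<t<t_0$.
\end{proof}

We prove Theorem \ref{word thm} in four steps. Step 1 assigns to a function $w$ and a point $x$ a \emph{profile}, which records the places in $M$ where our pattern resembles the oscillations of $w$ near $x$. Step 2 shows that the word in Theorem \ref{word thm} has a profile with many evenly spaced peaks. Step 3 constructs a set $W$ whose elements have profiles close to sums of well separated dipoles. Step 4 shows that $k$ such sums cannot produce the peaks.

\subsection*{Step 1: profiles}

For $A\in\K$, put
$$\Psi_A(y)=\int\psi(u)\psi(y+Au)\,du,\qquad\mu(A)=\langle\Psi_A,\Psi_I\rangle,\qquad e_l=E_l[\Psi_I].$$
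The function $\mu$ is continuous, and $\mu_0:=\mu(I)$ is positive because $\Psi_I(0)=\int\psi^2>0$.

Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. For $w\in V$, $\gamma\in G$ and $A\in\K$, define
$$[w,\gamma](\cdot,A)=\lim_{l\to\mathcal U}\ R_lw(\cdot,A)\cdot(e_l\circ\gamma),$$
where the limit is in the weak-$*$ topology of $L^\infty(B_2)$. (Recording oscillations by weak limits of products is the idea behind the defect measures of Tartar \cite{Tartar} and G\'erard \cite{Gerard}.) This expression is linear in $w$, and it vanishes when $w$ is $C^m$.

Using Lemma \ref{R lemma} i) and a countable dense set of matrices, we choose versions for which $[w,\gamma](x,\cdot)$ is $\alpha$-H\"older with constant $C\|w\|$ for every $x$. Thus $[w,\gamma]$ is a measurable map from $B_2$ to the separable Banach space $C(\K)$.

Since $e_l\circ\gamma=e_l\circ\gamma'$ on the set $\{x:\gamma x=\gamma'x\}$, we have $[w,\gamma]=[w,\gamma']$ almost everywhere on that set. This justifies the following definition.

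\begin{definition}
Let $\Gamma\subset G$ be a countable set. For almost every $x\in B_2$ and every $A\in\K$, the \emph{profile} of $w$ at $(x,A)$ is the function on $\Gamma x\subset M$ given by
$$\nu^w_{x,A}(\gamma x)=[w,\gamma](x,A).$$
\end{definition}

\begin{lemma}\label{profile lemma}
Let $w\in V$ and let $\Gamma\subset G$ be countable.
\begin{enumerate}[i)]
\item There is a constant $C_0$, independent of $w$ and $\Gamma$, such that for almost every $x$ and every $A$,
$$\sum_{y\in\Gamma x}|\nu^w_{x,A}(y)|^2\leq C_0\limsup_{l\to\infty}\|R_lw\|_\infty^2.$$
\item If $b$ is tame, then for almost every $x\in B_1$,
$$\nu^{w\circ b}_{x,I}=\nu^w_{bx,\,Db(x)}$$
as functions on the set $\Gamma x=(\Gamma b^{-1})(bx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $C_0=\sup_l\|e_l\|^2_\infty$ and $\Lambda=\limsup\|R_lw\|_\infty$. Take $\gamma_1,\dots,\gamma_L\in\Gamma$. By Proposition \ref{signs prop} and a change of variables, $(e_l\circ\gamma_i)(e_l\circ\gamma_j)$ tends weak-$*$ to zero on the set where $\gamma_ix\neq\gamma_jx$. For rational numbers $s_i$, expand the nonnegative function $(R_lw(\cdot,A)-\sum s_i\,e_l\circ\gamma_i)^2$ and pass to the limit. Almost everywhere on the set where the points $\gamma_ix$ are distinct, we get
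$$2\sum s_i\,[w,\gamma_i](x,A)\leq\Lambda^2+C_0\sum s_i^2.$$
By continuity, this holds outside one null set for all real $s_i$ and all $A$. Now take $s_i=[w,\gamma_i](x,A)/C_0$, and let the finite subset of $\Gamma$ vary.

ii) By Lemma \ref{R lemma} iii), $[w\circ b,\gamma](\cdot,I)$ is the weak-$*$ limit on $B_1$ of the functions
$$x\longmapsto R_lw(bx,Db(x))\cdot e_l(\gamma b^{-1}(bx)).$$
Composition with $b$ is weak-$*$ continuous. So if $Db(x)$ is replaced by a measurable function $A(x)$ with finitely many values in $\K$, the limit is $[w,\gamma b^{-1}](bx,A(x))$. By Lemma \ref{R lemma} i), we may let $A(x)$ tend uniformly to $Db(x)$.
\end{proof}

Part ii) says that composing with $b$ changes the point at which a profile is read, but leaves its peaks where they are. This is why we will need no control on the higher derivatives of $b$.

\subsection*{Step 2: a word with many peaks}

\begin{lemma}\label{peaks lemma}
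For every $N\geq1$ there are $f\in G$ and $t_0>0$ with the following property. Let $0<t<t_0$ and $p=(fa_tf^{-1}a_t)^N$. Then there are $c_1,\dots,c_{2N}\in G$ such that, for almost every $x\in B_1$,
\begin{enumerate}[i)]
\item $t/2\leq d(c_ix,c_jx)\leq4Nt$ whenever $i\neq j$, and
\item $|\nu^{J(p)}_{x,I}(c_jx)|\geq\mu_0/3$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a large integer $l_0$, to be chosen below, define lacunary series
$$F=\sum_{l\geq l_0}h_l\sigma_l\,E_l[\partial_1^{m-1}\chi],\qquad v=\partial_1F=\sum_{l\geq l_0}\sigma_l\,E_l[\psi].$$
These are supported in $B_4$. Over a distance $s$, the derivatives of order $m$ of the $l$th term of $F$ vary by at most $C\omega(h_l)\min(1,s/h_l)$. By \eqref{lacunary} and concavity, these bounds sum to $O(\omega(s))$. So $F$ is $C^{m,\omega}$. Moreover $\|F\|_{C^1}\to0$ as $l_0\to\infty$. Taking $l_0$ large, we may assume that $|v|\leq1/2$. Then
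$$f(x)=(x_1+F(x),x_2,\dots,x_n)$$
defines an element of $G$, with $J(f)=\log(1+v)$.

We compute its profile. The $l$th term of $v$ contributes exactly $E_l[\Psi_A](x)$ to $R_lv(x,A)$. The later terms have total uniform norm $o(\sigma_l)$. The earlier terms have total $C^m$ norm $O(\omega(h_{l-1})/h_{l-1})$, so they contribute $o(1)$ by Lemma \ref{R lemma} ii) and \eqref{lacunary}. Lemma \ref{R lemma} iv) and Proposition \ref{signs prop} now give, for every $\gamma\in G$,
\begin{equation}\label{f profile}
[J(f),\gamma](x,A)=\frac{\mu(A)}{1+v(x)}\,\one_{\Fix(\gamma)}(x).
\end{equation}

Let $q=fa_tf^{-1}a_t$. For $0\leq i<N$, put
$$c_{2i+1}=f^{-1}a_tq^i,\qquad c_{2i+2}=a_tf^{-1}a_tq^i.$$
Choose $l_0$ large and $t_0\leq1$ small, so that for $0<t<t_0$ each $c_j$ is tame and satisfies $\mu(Dc_j(x))\geq\mu_0/2$ on $B_1$.

Each $c_{j+1}$ is obtained by composing $c_j$ on the left with $a_t$ or with $f^{-1}a_tf$. The map $f$ preserves each line parallel to the first axis, and has derivative between $1/2$ and $3/2$ along it. So both $a_t$ and $f^{-1}a_tf$ move points of $B_2$ forward along these lines, by a distance between $t/2$ and $2t$. This proves i).

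By \eqref{cocycle},
$$J(p)=\sum_{j=1}^{2N}(-1)^j\,J(f)\circ c_j+w_0,$$
where $w_0$ is a sum of terms $J(a_t)\circ g$ with $g\in G$. The function $w_0$ is $C^m$, so its profile vanishes. By \eqref{f profile} and Lemma \ref{profile lemma} ii),
$$\nu^{J(p)}_{x,I}=\sum_{j=1}^{2N}(-1)^j\,\frac{\mu(Dc_j(x))}{1+v(c_jx)}\,\one_{\{c_jx\}}.$$
The points $c_jx$ are distinct, so this proves ii).
\end{proof}

\subsection*{Step 3: a countable partition}

\begin{definition}
Let $T>0$. A \emph{$T$-separated sum of dipoles} on a metric space is a finite sum
$$\sum_i\lambda_i\,(\one_{\{y_i\}}-\one_{\{y_i'\}}),\qquad\lambda_i\in\R,$$
for which there is a number $\delta>0$, called its \emph{scale}, with
$$d(y_i,y_i')\leq\delta\quad\text{for all }i,\qquad d(\{y_i,y_i'\},\{y_j,y_j'\})\geq T\delta\quad\text{for }i\neq j.$$
No bound is imposed on the coefficients, the scale or the number of terms.
\end{definition}

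The space $V$ is not separable. Even so, it can be divided into countably many classes within which profiles nearly agree up to such sums.

\begin{lemma}\label{partition lemma}
Let $T,\eta,\varepsilon>0$. There is a countable partition of $V$ with the following property. If $w$ and $w'$ are in the same class, then there are a finite set $\Gamma_0\subset G$ and a measurable set $Z\subset B_2$ with $\vol(Z)<5\varepsilon$ such that, for every countable $\Gamma\supset\Gamma_0$, almost every $x\in B_2\setminus Z$ and every $A\in\K$, the profile $\nu^{w-w'}_{x,A}$ is within $3\eta$, uniformly on $\Gamma x$, of a $T$-separated sum of dipoles.
\end{lemma}

\begin{proof}
Fix $w\in V$. Call $y\in\Gamma x$ \emph{heavy} if $\max_A|\nu^w_{x,A}(y)|>\eta$, and let $n_\Gamma(x)$ be the number of heavy points. By the H\"older bound in $A$, there is a finite subset of $\K$, depending only on $w$ and $\eta$, such that each heavy point satisfies $|\nu^w_{x,A}(y)|>\eta/2$ for some $A$ in that subset. So Lemma \ref{profile lemma} i) bounds $n_\Gamma$ almost everywhere by a constant that does not depend on $\Gamma$.

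The supremum of $\int n_\Gamma$ over countable sets $\Gamma$ is therefore finite. It is attained by the union $\Gamma_w$ of a maximizing sequence. For any countable $\Gamma\supset\Gamma_w$, we then have $n_\Gamma=n_{\Gamma_w}$ almost everywhere. Take a long enough finite list $\gamma_1,\dots,\gamma_L$ from $\Gamma_w$, and then a small enough rational number $\Delta>0$. We obtain a set $Z_w\subset B_2$ of volume less than $2\varepsilon$ such that
\begin{enumerate}[a)]
\item for every countable $\Gamma$ and almost every $x\notin Z_w$, all heavy points of $\Gamma x$ are among $\gamma_1x,\dots,\gamma_Lx$;
\item for $x\notin Z_w$, any two of the points $\gamma_ix$ either coincide or are at least $\Delta$ apart.
\end{enumerate}
Let $S(x)$ be the set of indices $i$ with $\gamma_ix\neq\gamma_jx$ for all $j<i$. We attach to $w$ the pair $(L,\Delta)$ and the measurable map
$$x\longmapsto\Big(S(x),\ (\gamma_ix)_{i\leq L},\ ([w,\gamma_i](x,\cdot))_{i\leq L}\Big)$$
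from $B_2$ to the separable metric space $2^{\{1,\dots,L\}}\times M^L\times C(\K)^L$.

Such maps form a separable metric space under convergence in measure. So we can partition $V$ into countably many classes in such a way that any $w,w'$ in one class have the same $(L,\Delta)$ and, outside a set $Z'$ of volume less than $\varepsilon$, satisfy
$$S(x)=S'(x),\qquad d(\gamma_ix,\gamma_i'x)\leq\frac{\Delta}{T+2},\qquad\big\|[w,\gamma_i](x,\cdot)-[w',\gamma_i'](x,\cdot)\big\|_\infty\leq\eta$$
for all $i$. Here primes denote the data attached to $w'$.

Let $\Gamma_0$ consist of the $\gamma_i$ and $\gamma_i'$, and let $Z=Z_w\cup Z_{w'}\cup Z'$. For $x\notin Z$, the function
$$\sum_{i\in S(x)}[w,\gamma_i](x,A)\,\big(\one_{\{\gamma_ix\}}-\one_{\{\gamma_i'x\}}\big)$$
is a $T$-separated sum of dipoles of scale $\Delta/(T+2)$, by b). By a), discarding the values of $\nu^w_{x,A}$ away from the points $\gamma_ix$ costs at most $\eta$ in the uniform norm, and the same holds for $w'$. Replacing each $[w',\gamma_i']$ by $[w,\gamma_i]$ costs at most $\eta$ more, because the points $\gamma_i'x$, $i\in S(x)$, are distinct.
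\end{proof}

\subsection*{Step 4: counting dipoles}

The remaining ingredient is combinatorial. Informally, one separated sum of dipoles can account for at most two peaks of an evenly spaced cluster.

\begin{lemma}\label{dipole lemma}
Let $N=k+1$ and $T=2^{k+5}N$. Suppose that a function $\nu$ on a metric space is uniformly within $\zeta$ of $D_1+\dots+D_k$, where each $D_i$ is a $T$-separated sum of dipoles. Let $t>0$, and let $z_1,\dots,z_{2N}$ be points whose mutual distances lie in $[t/2,4Nt]$. Then $|\nu(z_j)|\leq2^k\zeta$ for some $j$, provided that $\nu$ vanishes away from $z_1,\dots,z_{2N}$.
\end{lemma}

We first use the lemma to complete the proof.

\begin{proof}[Proof of Theorem \ref{word thm}, given Lemma \ref{dipole lemma}]
Let $N$ and $T$ be as in Lemma \ref{dipole lemma}. Choose $\eta,\varepsilon>0$ with
$$3k2^k\eta<\mu_0/3,\qquad5k2^n\varepsilon<\vol(B_1),$$
and take the partition of $V$ given by Lemma \ref{partition lemma}. Let $U\subset G$ be a symmetric $C^1$ neighborhood of the identity such that all elements of $U^{2k}$ are tame. Partition $U$ into countably many sets $P$ according to the class of $J(g)$, and put
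$$W=\bigcup_PPP^{-1}.$$
This set is symmetric. If $g\in P$, then $P^{-1}\subset g^{-1}W$, so countably many left translates of $W$ cover $U^{-1}=U$. Since $G$ is separable in the $C^1$ topology, countably many left translates of $U$ cover $G$. Thus $W$ is countably syndetic.

Take $f$ and $t_0$ from Lemma \ref{peaks lemma}, let $0<t<t_0$, and suppose that $p=(fa_tf^{-1}a_t)^N$ lies in $W^k$. Write $p=u_1\cdots u_k$, where $u_i=g_i(g_i')^{-1}$ and $g_i,g_i'$ belong to a common piece of $U$. By \eqref{cocycle},
$$J(p)=\sum_{i=1}^k\big(J(g_i)-J(g_i')\big)\circ b_i,\qquad b_i=(g_i')^{-1}u_{i+1}\cdots u_k.$$
Each $b_i$ lies in $U^{2k}$, so it is tame.

Let $\Gamma_i$ and $Z_i$ be the sets that Lemma \ref{partition lemma} gives for $J(g_i)$ and $J(g_i')$. Let $\Gamma$ be the union of the sets $\Gamma_ib_i$ and of the elements $c_1,\dots,c_{2N}$ from Lemma \ref{peaks lemma}. By Lemma \ref{profile lemma} ii), for almost every $x\in B_1$ we have
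$$\nu^{J(p)}_{x,I}=\sum_{i=1}^k\nu^{J(g_i)-J(g_i')}_{b_ix,\,Db_i(x)}\qquad\text{on }\Gamma x.$$
Tameness gives $\vol(B_1\cap b_i^{-1}Z_i)\leq2^n\cdot5\varepsilon$. Hence the points $x\in B_1$ with $b_ix\notin Z_i$ for all $i$ form a set of positive volume. Choose such a point outside the countably many null sets involved.

At this point, $\nu^{J(p)}_{x,I}$ is uniformly within $3k\eta$ of a sum of $k$ functions, each a $T$-separated sum of dipoles. By the last formula in the proof of Lemma \ref{peaks lemma}, it vanishes away from the points $z_j=c_jx$. Lemma \ref{dipole lemma} gives an index $j$ with
$$|\nu^{J(p)}_{x,I}(c_jx)|\leq3k2^k\eta<\mu_0/3.$$
This contradicts Lemma \ref{peaks lemma} ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{dipole lemma}]
Order the sums so that their scales satisfy $\delta_1\leq\dots\leq\delta_k$. Discard any dipole whose two points coincide, and regard every other dipole as an edge joining its two points. Let $\mathcal G_i$ be the graph whose vertices are all the points of the space and whose edges are those of $D_1,\dots,D_i$.

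We claim that each component of $\mathcal G_i$ has at most $2^i$ vertices. This is clear for $i=0$. If it holds for $i-1$, then each component of $\mathcal G_{i-1}$ has diameter at most $2^{i-1}\delta_i<T\delta_i$, so it meets at most one edge of $D_i$. A component of $\mathcal G_i$ is therefore a union of at most two components of $\mathcal G_{i-1}$. This proves the claim.

Let $s$ be the largest index with $\delta_s\leq2^{-k-2}t$, or $s=0$ if there is none. Let $Y_j$ be the component of $z_j$ in $\mathcal G_s$. Each $Y_j$ has diameter at most $t/4$. So $Y_1,\dots,Y_{2N}$ are disjoint, and their union has diameter at most $5Nt$.

For $i>s$, distinct edges of $D_i$ are at distance at least $T\delta_i>8Nt$. So at most one edge of $D_i$ meets $\bigcup Y_j$, and that edge meets at most two of the sets $Y_j$. Since $2N>2k$, some $Y_j$ meets no edge of any $D_i$ with $i>s$.

This $Y_j$ contains both ends or neither end of every dipole. Hence $D_1+\dots+D_k$ sums to zero over $Y_j$. On the other hand, the sum of $\nu$ over $Y_j$ is $\nu(z_j)$. As $Y_j$ has at most $2^k$ points, we conclude that $|\nu(z_j)|\leq2^k\zeta$.
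\end{proof}

\section{A broader picture}

\subsection{Relative groups}

Let $G'$ be any group of $C^{m,\omega}$ diffeomorphisms of $M$ that contains the maps $f$ and $a_t$ used above. These maps are isotopic to the identity through diffeomorphisms compactly supported in a single chart, and the chart was arbitrary. Section \ref{structure sec} made no use of the restriction to the identity component, and the construction of $W$ can be carried out with a $C^1$ neighborhood $U$ of the identity in $G'$. So Theorem \ref{word thm} holds for $G'$, and $G'$ is not Steinhaus in any separable group topology.

This applies to the groups of $C^{m,\omega}$ diffeomorphisms that preserve a closed submanifold, fix the boundary, or are supported in a given ball. By contrast, Mann \cite{Mann} proves the Steinhaus property for the identity component of the group of homeomorphisms preserving a submanifold of positive dimension.

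\subsection{Integer regularity}\label{integer sec}

Because all moduli are allowed when $m\geq2$, our examples exhaust the Polish group $\Diff^m_0(M)$.

\begin{corollary}
Let $m\geq2$ be an integer. Every $\sigma$-compact subset of $\Diff^m_0(M)$ lies in a dense, $\sigma$-compact subgroup that is not Steinhaus in any separable group topology.
\end{corollary}

\begin{proof}
Write the subset as a union of compact sets $\mathcal C_i$. The derivatives of order $m$ of the elements of $\mathcal C_i$ are equicontinuous, so they have modulus of continuity $O(\omega_i)$ for some modulus $\omega_i\leq1$. Put $\omega=\sum2^{-i}\omega_i$. The group $\Diff^{m,\omega}_0(M)$ contains every $\mathcal C_i$, and Theorem \ref{main thm} applies to it. It is dense because it contains the smooth elements, and it is $\sigma$-compact by Arzel\`a--Ascoli.
\end{proof}

This does not show that $\Diff^m_0(M)$ fails to be Steinhaus. Our proof needs a single normalization $\sigma_l$ for which $R_lJ(g)$ is bounded for every $g$ in the group, while $R_lJ(f)$ does not tend to zero. In $\Diff^m_0(M)$ no element is roughest, so there is no such normalization. The same difficulty arises in $\Diff_0^\infty(M)$. We therefore leave the following part of Mann's question unanswered.

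\begin{question}
Let $m\geq2$ be an integer or $\infty$, and let $M$ be closed. Is $\Diff^m_0(M)$ Steinhaus? Does it have automatic continuity?
\end{question}

\section{Applications}\label{applications sec}

\subsection{Discontinuous homomorphisms}

The words of Lemma \ref{peaks lemma} can be made arbitrarily close to the identity in any admissible topology, while their Jacobians become arbitrarily rough. We build a Polish group that detects this.

\begin{proof}[Proof of Theorem \ref{ac thm}]
Let $O_1\supset O_2\supset\dots$ be a basis of neighborhoods of the identity. By Lemma \ref{admissible lemma}, for each $N$ there is an element $p_N\in O_N$ of the form given in Lemma \ref{peaks lemma}. Its profile has $2N$ peaks of height at least $\mu_0/3$. By Lemma \ref{profile lemma} i), there are $c>0$ and indices $l_1<l_2<\dots$ with
\begin{equation}\label{growth}
\|R_{l_N}J(p_N)\|_\infty\geq c\sqrt N.
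\end{equation}
Put $s_N=h_{l_N}$ and define a new modulus
$$\omega'(t)=\sum_{N\geq1}\frac1N\,\omega(\min(t,s_N)).$$
Then $\omega'(t)/\omega(t)\to\infty$ as $t\to0$. By \eqref{lacunary}, we also have $\omega'(s_N)\leq C(1+\log N)\,\omega(s_N)$.

Let $Y$ be the closure of $C^\infty(M)$ in $C^{m-1,\omega'}(M)$. This is a separable Banach space. It contains $V$: the standard smoothings of an element of $V$ are bounded in $V$ and converge in $C^{m-1}$, so they converge in $C^{m-1,\omega'}$.

The operators $w\mapsto w\circ g^{-1}$ on $C^{m-1,\omega'}(M)$ are bounded, locally uniformly in $g\in\Diff^m(M)$. For smooth $w$, the map $g\mapsto w\circ g^{-1}$ is continuous into $C^m(M)\subset Y$. Hence $\Diff^m(M)$ acts continuously on $Y$, and $Y\rtimes\Diff^m(M)$ is a Polish group. By \eqref{cocycle},
$$\Phi(g)=(J(g^{-1}),\,g)$$
is a homomorphism from $G$ to this group.

Taylor's formula, as in Lemma \ref{R lemma}, gives $\|R_lw\|_\infty\leq C\|w\|_Y\,\omega'(h_l)/\omega(h_l)$. Together with \eqref{growth}, this shows that
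$$\|J(p_N)\|_Y\geq\frac{c'\sqrt N}{1+\log N}\longrightarrow\infty.$$
So $p_N^{-1}$ tends to the identity but $\Phi(p_N^{-1})$ does not.
\end{proof}

The proof used only that the topology is admissible and has a countable basis at the identity. Admissibility alone would not be enough, since the topology induced by all homomorphisms to separable groups is admissible and has automatic continuity by definition.

\subsection{Countably syndetic sets}

\begin{proof}[Proof of Theorem \ref{large thm}]
Take $W$, $f$ and $t_0$ from Theorem \ref{word thm}. By Lemma \ref{admissible lemma}, the topology pulled back by $\phi$ is admissible. So $\phi^{-1}(O)$ contains $(fa_tf^{-1}a_t)^{k+1}$ for some $0<t<t_0$, and this element is not in $W^k$.
\end{proof}

\end{document}
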